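# Integer screening and the exact error rate of faster-than-Nyquist signaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $Y=h*x+\sigma z$ on $\mathbb Z^d$, where $x$ has independent entries uniform on $M$ equally spaced levels and $z$ is standard white noise. The task is to recover $x$. Our main interest is in filters $h$ that have infinite memory and whose spectrum vanishes on an open set. The leading example is faster-than-Nyquist signaling. Mazo found in 1975 that ideal pulses can be sent about 25% faster than the Nyquist rate without reducing the minimum distance. This is commonly read as a statement about the error rate, but the union bound that would justify the reading diverges.

We determine the smallest possible symbol error rate, up to a factor $1+O(\sigma)$, in every dimension and under two mild conditions on $h$. The rate is attained by a procedure called *integer screening and cleaning* (ISC), whose work per symbol is polylogarithmic in the reciprocal of the error rate. In particular, above the Mazo limit the bit error rate is within a constant factor of that of Nyquist signaling, and for all but countably many signaling rates the ratio tends to one.

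*Keywords:* deconvolution, Hamming distance, intersymbol interference, Mazo limit, minimum distance, screen and clean.

## 1. Introduction

Consider the convolution model
$$Y(u)=(h*x)(u)+\sigma z(u),\qquad u\in\mathbb Z^d. \tag{1.1}$$
The real filter $h\in\ell^2(\mathbb Z^d)$ and the noise level $\sigma$ are known, and the $z(u)$ are i.i.d. $N(0,1)$. The symbols $x(u)$ are independent of $z$ and i.i.d. uniform on
$$\mathcal A=\{j-(M-1)/2:\ 0\le j\le M-1\},\qquad M\ge2 .$$
We study the optimal error rate
$$P^*(\sigma)=\inf_{\hat x}P\{\hat x(0)\ne x(0)\}$$
as $\sigma\to0$, where the infimum is over all functions of $Y$.

Let $\Delta$ be the infimum of $\|h*(x'-x'')\|$ over distinct symbol arrays that differ at finitely many sites, and let $Q$ be the standard normal tail function. When $d=1$ and $h$ has finite support, $P^*(\sigma)$ is of order $Q(\Delta/2\sigma)$, and the Viterbi algorithm attains this order [Forney (1972), Foschini (1975)]. For this reason $\Delta$ is the standard figure of merit. It is also used in two settings that this theory does not cover.

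- *Faster-than-Nyquist signaling.* Binary symbols modulate ideal band-limited pulses spaced $\tau<1$ Nyquist intervals apart. Mazo (1975) observed, and Mazo and Landau (1988) and Hajela (1990) proved, that $\Delta$ does not decrease until $\tau$ falls below $\tau_0=0.802\ldots$. A large literature rests on this *Mazo limit*; see Anderson, Rusek and Öwall (2013). Here $h$ is not summable and its spectrum vanishes on an interval. To our knowledge, it has not been proved for any $\tau<1$ that a receiver attains the error exponent given by $\Delta$.
- *Two-dimensional interference.* In page-oriented storage and in the deblurring of binary images, $d=2$. The filter may be short, but there is no finite trellis, and maximum likelihood detection is NP-hard [Ordentlich and Roth (2011)].

We show that $\Delta$ governs the error rate in both settings, identify the exact constant, and give an efficient detector that attains it.

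### 1.1. Divergence of the union bound

Forney's argument splits the detector's errors into finite events that do not interact, and sums over those that cover the origin. Wyner (1975) extended it to unbounded memory, under assumptions that the ideal low-pass filter does not meet. Verdú (1987) reduced the sum to *indecomposable* error sequences. These are the ones that cannot be split into two parts whose responses have a nonnegative inner product.

For faster-than-Nyquist signaling even this reduced sum is infinite. Pulses $v$ positions apart have inner product $\sin(\pi\tau v)/(\pi\tau v)$, which is nonzero for infinitely many $v$. For each such $v$, a suitably signed pair of errors at $0$ and $v$ is indecomposable. Every such pair contributes at least $\frac14Q(1/(\sqrt2\sigma))$, so the bound diverges at every noise level.

### 1.2. Limitation of linear receivers and of truncation

A linear receiver cannot see the part of $x$ that lies outside the band, so its mean squared error does not vanish with $\sigma$. One may instead truncate $h$ and run the Viterbi algorithm. For ideal pulses truncated at length $L$, the neglected interference has variance of order $1/L$. Making this small compared with $\sigma^2$ takes a trellis whose size is exponential in $\sigma^{-2}$.

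### 1.3. Integer screening and cleaning (ISC)

Although $h$ cannot be inverted, it can be filtered to within a small $\ell^1$ distance of a finitely supported *integer* sequence $p$. Rounding the filtered data then gives $p*x$ exactly, except at rare sites. The exact values of $p*x$ determine $x$ locally, apart from small islands that are filled in by linear algebra. This screening step yields a short list that contains the truth.

The integer filter amplifies the noise, so screening alone does not give the right exponent. The cleaning step goes back to $Y$ and compares the candidates by least squares. The union bound now has only polynomially many terms, and it turns out to be asymptotically exact.

Several ingredients have precedents.

- Integer polynomials that are small on a prescribed set go back to Fekete (1923). See Borichev, Sodin and Weiss (2018) for related arguments about finitely valued stationary processes.
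- Equalizing to an integer target is the idea of integer-forcing equalization [Ordentlich and Erez (2012)].
- Screening followed by cleaning is studied by Wasserman and Roeder (2009). In sparse regression, Ke, Jin and Fan (2014) filter a dense design so that the problem splits into small components, and refit on enlarged windows.
- Revealing symbols to the detector in order to get a lower bound is Forney's device.

### 1.4. Content and notation

Section 2 presents the method, the main theorems and the two applications. Section 3 is a discussion. Proofs are in Appendices A–C.

For $u\in\mathbb Z^d$, $|u|$ is the maximum norm, and $B(r)=\{u:|u|\le r\}$. For sequences, $\|\cdot\|$ is the $\ell^2$ norm and $\|\cdot\|_1$ is the $\ell^1$ norm. We write $\hat h(\theta)=\sum_uh(u)e^{-2\pi iu\cdot\theta}$. Positive constants $C,c$ depend only on $(h,M,d)$ and may change from line to line. A quantity is *polynomial* if it is at most $\sigma^{-C}$ for small $\sigma$.

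## 2. Main results

Section 2.1 gives the conditions and the series that describes the error rate. Sections 2.2–2.3 develop the two facts behind screening, and Sections 2.4–2.5 describe ISC and its cost. Sections 2.6–2.7 contain the lower and upper bounds. Sections 2.8–2.9 contain the applications.

### 2.1. Conditions and error patterns

We assume throughout:

- **(C1)** $\hat h$ is bounded, and there are $A>0$ and $\gamma\in(0,1)$ such that $\sum_{|u|>r}h(u)^2\le Ar^{-2\gamma}$ for all $r\ge1$.
- **(C2)** There is $b>0$ such that $|\hat h|\ge b$ almost everywhere on some nonempty open set.

Every nonzero finitely supported filter satisfies both conditions. So does the ideal low-pass filter, however narrow its band.

**Definition 2.1.** A *pattern* is a nonzero, finitely supported sequence $e$ with integer entries of absolute value at most $M-1$. Its *weight* $w(e)$ is the size of its support. It is *compatible* with $x$ if $x+e$ takes values in $\mathcal A$.

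The probability of compatibility is
$$\pi(e)=\prod_u\big(1-|e(u)|/M\big)\le(1-1/M)^{w(e)},$$
and $\Delta=\inf_e\|h*e\|\le\|h\|$. Define
$$\mathcal E=\{e:\ e(0)\ne0,\ \|h*e\|^2\le\tfrac32\Delta^2\},$$
$$S(\sigma)=\sum_{e\in\mathcal E}\pi(e)\,Q\Big(\frac{\|h*e\|}{2\sigma}\Big),\qquad 
K=\sum_{e\in\mathcal E:\ \|h*e\|=\Delta}\pi(e). \tag{2.1}$$
The cutoff $3/2$ is below $2$, so it excludes the widely separated pairs of Section 1.1.

### 2.2. Filtering to an integer response

**Lemma 2.1.** There are a nonzero, finitely supported integer sequence $p$ and a real filter $g$ such that
$$\|g*h-p\|_1\le\frac1{4M}.$$
Moreover, $\hat g$ is bounded and $\sum_{|u|>r}g(u)^2\le Cr^{-2\gamma}$ for all $r\ge1$.

Fix such a pair, and an integer $\rho\ge1$ with $\operatorname{supp}p\subset B(\rho)$.

**Definition 2.2.** A *defect* of a pattern $e$ is a site where $p*e\ne0$.

A pattern of small energy can have very large weight. A long alternating run sent through a low-pass filter is an example. The next lemma shows that such a pattern still has few defects, which is what makes counting possible.

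**Lemma 2.2.**

(a) Every pattern $e$ has at least one and at most $C\|h*e\|^2$ defects. In particular, $\Delta>0$.

(b) For $r\ge1$, at most $(Cr^d)^k$ patterns are supported in $B(r)$ and have at most $k$ defects.

(c) Every $e\in\mathcal E$ is supported in $B(Cw(e)^{1+2/\gamma})$. For all $t\ge0$,
$$\sum_{e\in\mathcal E:\ w(e)\ge t}\pi(e)\le Ce^{-ct}.$$

Part (c) shows that both sums in (2.1) are finite.

### 2.3. Rigid blocks and small islands

Since $\hat p$ may have zeros, $p*x$ need not determine $x$. We show that for random symbols it usually does so locally.

Partition $\mathbb Z^d$ into cubes of side $\ell$, called *blocks*. Two blocks are adjacent if they touch, possibly at a corner. For a block $\Gamma$, let $\Gamma^+$ be the union of $\Gamma$ and the blocks adjacent to it.

**Definition 2.3.** A block $\Gamma$ is *rigid* if the following holds. Whenever $x'\in\mathcal A^{\Gamma^+}$ satisfies $(p*x')(u)=(p*x)(u)$ for all $u$ with $u+B(\rho)\subset\Gamma^+$, we have $x'=x$ on $\Gamma$.

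**Lemma 2.3.** There is $\ell>2\rho$ such that, for every integer $t\ge1$, a given block belongs to a connected set of $t$ nonrigid blocks with probability at most $e^{-t}$.

We fix this $\ell$. It does not depend on $\sigma$.

### 2.4. The procedure

We describe the estimate at the origin. The same rule is translated to every other site. Let $m$ be an integer with $m\ge32\|\hat g\|_\infty^2\|h\|^2$, and set
$$R=\lceil\sigma^{-3}\rceil,\quad D=\lceil\sigma^{-10/\gamma}\rceil,\quad U=(2R+1)D,\quad V=4U,\quad W=\lceil(V^d\sigma^{-7})^{1/\gamma}\rceil .$$
All of these are polynomial. Let $\mathcal V$ be the finite set of possible values of $(p*x)(0)$. Distinct elements of $\mathcal V$ are at least $1$ apart.

The screening step uses a subroutine that *solves* an array $s':B(4W)\to\mathcal V$ as follows.

1. For each block $\Gamma\subset B(3W)$, list all $x'\in\mathcal A^{\Gamma^+}$ with $(p*x')(u)=s'(u)$ whenever $u+B(\rho)\subset\Gamma^+$. If there is at least one and they all agree on $\Gamma$, assign these values to $\Gamma$.
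2. For each connected component of unassigned blocks that meets $B(2W)$, solve the linear equations $p*x'=s'$ at the sites within distance $\rho$ of the component.
3. Check that these steps uniquely produce an $\mathcal A$-valued $x'$ on $B(2W)$ with $p*x'=s'$ on $B(2W-\rho)$. If so, return $x'1_{B(W)}$. Otherwise return nothing.

ISC has two steps.

- **Screening.** For $u\in B(4W)$, round $((g1_{B(W)})*Y)(u)$ to the nearest element $s(u)$ of $\mathcal V$. Solve every array $s'$ that differs from $s$ in at most $m$ sites. Let $\mathcal L$ be the list of results.
- **Cleaning.** Put
$$\mathrm{RSS}(x')=\sum_{u\in B(V)}\big(Y(u)-(h*x')(u)\big)^2,$$
and let $\tilde x$ minimize RSS over $\mathcal L$. Let $\mathcal F$ consist of $0$ and all patterns supported in $B(U)$ with weight at most $R$ and at most $2m$ defects. Let $f^*$ minimize $\mathrm{RSS}(\tilde x+f)$ over those $f\in\mathcal F$ for which $\tilde x+f$ is $\mathcal A$-valued on $B(W)$. Output
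$$\hat x^{\rm isc}(0)=\tilde x(0)+f^*(0).$$

If $\mathcal L$ is empty, the output is arbitrary. The second minimization is there to secure the exact constant in the error rate.

Call a quantity *negligible* if it is $O\big(\exp\{-\frac54\cdot\frac{\Delta^2}{8\sigma^2}\}\big)$. Write $x_W=x1_{B(W)}$.

**Lemma 2.4.** There is a set $\mathcal L^*(x)$ of polynomial size, depending on $x$ but not on $z$, such that the following hold outside an event of negligible probability.

(a) $x_W\in\mathcal L\subset\mathcal L^*(x)$.

(b) For every $x'\in\mathcal L$, the difference $e=x'-x_W$ has at most $R$ nonzero entries, and $p*e$ has at most $2m$ nonzero entries in $B(V)$.

### 2.5. Computational complexity

We count arithmetic operations, treating the entries of $h$ and $g$ as given. There are at most $(CW^d)^m$ arrays $s'$. Each needs a search of constant size in every block, followed by linear systems of polynomial size. The family $\mathcal F$ is enumerated by choosing the positions and values of the defects and dividing by $p$.

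ISC therefore uses $\sigma^{-C}$ operations per symbol and reads only the data in $B(5W)$. We shall see that $\log(1/P^*)$ is of order $\sigma^{-2}$, so this cost is polylogarithmic in $1/P^*$.

### 2.6. Lower bound

**Theorem 2.1.** Under (C1)–(C2), $P^*(\sigma)$ is at least $S(\sigma)$ minus a negligible quantity.

The usual two-point argument keeps a single term of $S(\sigma)$. To keep all the terms, we use the fact that two competitors rarely beat the truth at the same time. The relevant hypotheses can then be arranged in disjoint pairs.

### 2.7. Upper bound and optimality of ISC

**Theorem 2.2.** Under (C1)–(C2), $P\{\hat x^{\rm isc}(0)\ne x(0)\}$ is at most $(1+C\sigma)S(\sigma)$ plus a negligible quantity.

The two bounds combine to give our main result.

**Theorem 2.3.** Under (C1)–(C2), as $\sigma\to0$,
$$P^*(\sigma)=(1+O(\sigma))\,S(\sigma),\qquad \sigma^2\log P^*(\sigma)\to-\frac{\Delta^2}8,\qquad \frac{P^*(\sigma)}{Q(\Delta/2\sigma)}\to K .$$
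All three statements also hold for the error rate of ISC.

The constant $K$ is positive exactly when the infimum defining $\Delta$ is attained. The first statement gives the precise asymptotics in either case.

There is a corresponding phase transition for finite messages.

**Corollary 2.1.** Suppose the symbols occupy a cube with $n$ sites and $x=0$ elsewhere. Let $\sigma^2=\Delta^2/(8r\log n)$ with $r>0$ fixed, and let $n\to\infty$. Then the smallest expected Hamming distance is
$$(1+o(1))\,nS(\sigma)=n^{1-r+o(1)},$$
and it is attained to this accuracy in $n(\log n)^{O(1)}$ operations. If $r>1$, the whole message is recovered with probability tending to one. If $r<1$, the probability of exact recovery tends to zero for every detector.

### 2.8. Application to faster-than-Nyquist signaling

Let $\operatorname{sinc}t=\sin(\pi t)/(\pi t)$ and $0<\tau\le1$. The receiver observes $\sum_ux(u)\operatorname{sinc}(t-\tau u)$ in white noise of level $\sigma$.

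The matched filter outputs are sufficient. After multiplication by $\sqrt\tau$, they equal $h*x$ plus Gaussian noise, where
$$h(u)=\sqrt\tau\,\operatorname{sinc}(\tau u),\qquad \hat h=\tau^{-1/2}1\{|\theta|<\tau/2\}.$$
The noise has spectral density $\sigma^2$ in the band and zero outside it. Adding independent out-of-band noise loses no information and gives (1.1). Conditions (C1)–(C2) hold with $\gamma=1/2$.

So Theorem 2.3 applies for every $\tau\in(0,1]$ and every $M$. When $M=2$ and $\tau=1$, the bit error rate is $Q(1/2\sigma)$. We use the theorem of Mazo and Landau (1988) and Hajela (1990): *if $M=2$, then $\Delta=1$ for $\tau_0\le\tau\le1$, where $\tau_0=0.802\ldots$.*

**Theorem 2.4.** Let $M=2$. For every $\tau\in[\tau_0,1]$ there is $K_\tau\in[1,\infty)$ such that
$$P^*(\sigma)=(K_\tau+o(1))\,Q(1/2\sigma),$$
and ISC attains this rate. For all but countably many of these $\tau$, $K_\tau=1$.

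### 2.9. Application to two-dimensional interference

Theorem 2.3 covers every nonzero finitely supported filter on $\mathbb Z^2$, including those whose spectrum vanishes along curves. In the following example, infinitely many patterns attain the minimum distance.

**Proposition 2.1.** Let $d=2$ and $M=2$. Let $h=1/2$ on $\{0,1\}^2$ and $h=0$ elsewhere. Then $\Delta=1$, and
$$\frac{P^*(\sigma)}{Q(1/2\sigma)}\to2\sum_{a,b\ge1}ab\,2^{-ab}\approx8.1 .$$

## 3. Discussion

The minimum distance determines the error rate at low noise without finite memory, without an invertible spectrum, and without a trellis. The reason is that patterns of bounded energy become sparse after convolution with one fixed integer filter.

Our results have some limits. The exponent in the running time depends on $h$ and can be very large, so ISC as stated is not a practical receiver. We do not give a method for computing $\Delta$. We analyze the optimal symbol detector and ISC, but not maximum likelihood sequence detection over arbitrarily long messages. Finally, the rounding step relies on equally spaced symbols, and Lemma 2.1 relies on the open set in (C2). We do not know whether Theorem 2.3 extends to all finite alphabets or to all nonzero square-summable filters.

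## Appendix A. Proofs of the lemmas

Let $e,e'$ be finitely supported and let $r\ge1$. By (C1) and the triangle inequality,
$$\big\|(h*e)\,1\{\operatorname{dist}(\cdot,\operatorname{supp}e)>r\}\big\|\le C\|e\|_1r^{-\gamma}. \tag{A.1}$$
Suppose the supports of $e$ and $e'$ are more than $r$ apart. Then every site is more than $r/2$ away from one of them, so Cauchy–Schwarz gives
$$\sum_u|(h*e)(u)|\,|(h*e')(u)|\le C\|e\|_1\|e'\|_1r^{-\gamma}. \tag{A.2}$$

### A.1. Proof of Lemma 2.1

Let $I$ be the open set in (C2). Since $h$ is real, we may assume $I=-I$. Choose a real sequence $\varphi$ whose transform is smooth, even, nonzero and supported in $I$.

For a large enough integer $k$, the continuous function
$$k^{-d}\sum_{j\in\{0,\dots,k-1\}^d}|\hat\varphi(\theta+j/k)|^2$$
is positive everywhere. Rescale $\varphi$ so that it is at least $1$. If $q$ is finitely supported on $k\mathbb Z^d$, then $\hat q$ has period $1/k$ in each variable, and therefore
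$$\|\varphi*q\|\ge\|q\|. \tag{A.3}$$

We now apply Dirichlet's pigeonhole argument. For a large integer $L$, put
$$\varphi_L=\varphi1_{B(L)},\quad N=|B(2L)|,\quad n_0=|k\mathbb Z^d\cap B(L)|,\quad \kappa=(5k)^d,\quad J=8MN,\quad T=J^\kappa .$$
Then $N\le\kappa n_0$. So there are $(T+1)^{n_0}>J^N$ arrays $q$ on $k\mathbb Z^d\cap B(L)$ with entries in $\{0,\dots,T\}$.

Each $\varphi_L*q$ is supported in $B(2L)$. Its vector of fractional parts lies in one of $J^N$ cubes of side $1/J$, so two arrays share a cube. Their difference is a nonzero integer array $q$ with entries bounded by $T$. For this $q$ there is an integer sequence $p$, supported in $B(2L)$, with $\|\varphi_L*q-p\|_\infty\le1/J$. Hence
$$\|\varphi*q-p\|_1\le\frac1{8M}+NT\,\|\varphi-\varphi_L\|_1 .$$
The factor $NT$ is polynomial in $L$, while $\varphi$ decays faster than every power. So the right side is at most $1/(4M)$ for large $L$. By (A.3), $\|\varphi*q\|\ge1$, which forces $p\ne0$.

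Let $\psi=\hat\varphi\hat q$. Define $\hat g=\psi/\hat h$ on $I$ and $\hat g=0$ elsewhere. Then $g$ is real, $\hat g$ is bounded, and $g*h=\varphi*q$.

It remains to bound the tail of $g$. For $f\in\ell^2$,
$$\|\hat f(\cdot+t)-\hat f\|_{L^2}^2=\sum_uf(u)^2|e^{-2\pi iu\cdot t}-1|^2 .$$
It follows that $\sum_{|u|>r}f(u)^2=O(r^{-2\gamma})$ if and only if $\|\hat f(\cdot+t)-\hat f\|_{L^2}=O(|t|^\gamma)$. For the forward implication, bound the last factor by $C\min(1,|u|^2|t|^2)$ and sum over dyadic shells. For the converse, average over $t\in[-1/r,1/r]^d$.

Since $\psi$ is smooth and vanishes off $I$, while $|\hat h|\ge b$ on $I$, we have almost everywhere
$$|\hat g(\theta+t)-\hat g(\theta)|\le C|t|+C|\hat h(\theta+t)-\hat h(\theta)| .$$
So the tail bound passes from $h$ to $g$. ∎

### A.2. Proof of Lemma 2.2

Laurent polynomials form an integral domain. Hence *convolution with $p$ is injective on finitely supported sequences*, a fact we use repeatedly.

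(a) Injectivity gives at least one defect. At a defect $u$, Lemma 2.1 gives
$$|(g*h*e)(u)|\ge1-\frac{M-1}{4M}\ge\frac12 .$$
So the number of defects is at most $4\|\hat g\|_\infty^2\|h*e\|^2$.

(b) The pattern is determined by $p*e$. This sequence has at most $k$ nonzero entries. They lie in $B(r+\rho)$ and are integers bounded by $M\|p\|_1$.

(c) Let $e\in\mathcal E$ have weight $w$, and let $r=\lceil C_0w^{2/\gamma}\rceil$. One of the shells $\{jr<|u|\le(j+1)r\}$, $0\le j\le w$, misses $\operatorname{supp}e$. If $e$ is not supported in $B((w+1)r)$, this shell splits $e$ into two patterns whose supports are more than $r$ apart. By (A.2),
$$\|h*e\|^2\ge2\Delta^2-Cw^2r^{-\gamma}>\tfrac32\Delta^2$$
when $C_0$ is large. This contradicts $e\in\mathcal E$ and proves the claim about the support.

By (a) and (b), $\mathcal E$ therefore has at most $Cw^C$ members of weight $w$. Each has $\pi(e)\le(1-1/M)^w$, and summing over $w\ge t$ finishes the proof. ∎

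### A.3. Proof of Lemma 2.3

Suppose a block is not rigid. Take $x'$ as in Definition 2.3, and translate a site of the block where $x'\ne x$ to the origin. Then $e=x'-x$ is defined on $B(\ell)$, with $e(0)\ne0$ and $p*e=0$ on $B(\ell-\rho)$.

Let $e_r=e1_{B(r)}$, and let $w_r$ be its weight. For $r\le\ell-2\rho$, the sequence $p*e_r$ is supported in $B(r+\rho)$, where it equals $-p*(e_{r+2\rho}-e_r)$. Hence
$$1\le\#\{\text{defects of }e_r\}\le(2\rho+1)^d\,(w_{r+2\rho}-w_r). \tag{A.4}$$
In particular, $w_r\ge r/(2\rho)$.

For large $\ell$, some $r\in[\ell/2,\ell-2\rho]$ satisfies $w_{r+2\rho}\le(1+\ell^{-1/2})w_r$. Otherwise we would have $w_\ell\ge e^{c\sqrt\ell}>|B(\ell)|$.

For this $r$, the pattern $e_r$ is compatible with $x$ and has weight $w\ge\ell/(4\rho)$. By (A.4), it has at most $Cw/\sqrt\ell$ defects. Using Lemma 2.2(b) and summing over the sites of the block, the probability that the block is not rigid is at most
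$$\eta_\ell=\ell^d\sum_{w\ge\ell/(4\rho)}(C\ell^d)^{Cw/\sqrt\ell}(1-1/M)^w .$$
This tends to zero as $\ell\to\infty$.

At most $C^t$ connected sets of $t$ blocks contain a given block, where $C$ depends only on $d$. Each such set has at least $t/3^d$ blocks whose indices are congruent modulo $3$. The enlargements of these blocks are disjoint, so their rigidity events are independent. The probability in the lemma is thus at most $(C\eta_\ell^{1/3^d})^t$, which is at most $e^{-t}$ for large $\ell$. ∎

### A.4. Proof of Lemma 2.4

*Few rounding errors.* Write $g_W=g1_{B(W)}$. Then
$$g_W*Y-p*x=(g*h-p)*x+\zeta+\sigma\,g*z,$$
where $\zeta=((g_W-g)*h)*x+\sigma(g_W-g)*z$.

The first term on the right is less than $1/8$ in absolute value. Each $\zeta(u)$ is sub-Gaussian with variance proxy $CW^{-2\gamma}$. So $|\zeta|\le1/8$ throughout $B(4W)$, except with negligible probability. A rounding error at $u$ then requires $|(g*z)(u)|>1/(4\sigma)$.

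A signed sum of $g*z$ over $m$ distinct sites has variance at most $m\|\hat g\|_\infty^2$. The probability of $m$ such exceedances is therefore at most
$$(CW^d)^m\exp\Big\{-\frac m{32\|\hat g\|_\infty^2\sigma^2}\Big\},$$
which is negligible by the choice of $m$. We may thus assume that $s$ and $p*x$ differ in at most $m$ sites of $B(4W)$.

*Small islands.* Let $t_0=\lceil\|h\|^2/\sigma^2\rceil$. By Lemma 2.3, we may also assume that no connected set of $t_0$ nonrigid blocks meets $B(4W)$.

*Proof of (a).* Let $\mathcal L^*(x)$ be the set of results of solving all arrays that differ from $p*x$ in at most $2m$ sites. It has polynomial size and contains $\mathcal L$.

The array $p*x$ itself is among those solved in the screening step. For this array, the assigned blocks are exactly the rigid ones, and they receive the correct values. Each remaining component that meets $B(2W)$ has fewer than $t_0$ blocks, so it lies well inside $B(3W)$. Since $\ell>2\rho$, its equations involve only its own sites and assigned sites. The truth solves these equations, and by injectivity it is the only solution. Hence $x_W\in\mathcal L$.

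*Proof of (b).* Take a member of $\mathcal L$ before its restriction to $B(W)$, and let $e=x'-x$ on $B(2W)$. Then $p*e$ is nonzero at no more than $2m$ sites of $B(2W-\rho)$.

Mark a block if it is nonrigid, or if its enlargement contains one of these sites. At most $2m3^d$ blocks are marked for the second reason. So every connected set of marked blocks that meets $B(2W)$ has at most $Ct_0$ members. Also, $e$ vanishes on every unmarked block $\Gamma$ with $\Gamma^+\subset B(2W)$.

Link two sites of $\operatorname{supp}e$ if they are within distance $2\rho$, and let $G$ be a linked component that meets $B(W)$. Linked sites lie in equal or adjacent blocks. So $G$ stays within one connected set of marked blocks, lies in $B(3W/2)$, and has at most $C\sigma^{-2}$ sites.

By injectivity, $p*(e1_G)$ is nonzero at some site. No other component comes within distance $\rho$ of that site, so $p*e$ is nonzero there, and different components give different sites. There are therefore at most $2m$ such components. Their total size is at most $C\sigma^{-2}\le R$ for small $\sigma$.

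Finally, restricting $e$ to $B(W)$ does not change $p*e$ on $B(V)$. ∎

## Appendix B. Proofs of Theorems 2.1–2.3

### B.1. Proof of Theorem 2.1

By Lemma 2.2(c), there is a polynomial radius $U_0$ such that every member of $\mathcal E$ of weight at most $\sigma^{-3}$ is supported in $B(U_0)$. Let $\mathcal N$ be the set of members of $\mathcal E$ supported in $B(U_0)$. By Lemma 2.2, $\mathcal N$ has polynomial size, and $\mathcal E\setminus\mathcal N$ contributes a negligible amount to $S(\sigma)$. Note that $\mathcal N=-\mathcal N$.

Reveal $x$ outside $B(U_0)$ to the detector. This leaves finitely many equally likely hypotheses. Their likelihoods are almost surely distinct, because $\Delta>0$.

Given the data, say that one hypothesis *beats* another if it has the larger likelihood. Call $x'$ *doubly beaten* if it is beaten by two distinct hypotheses in $x'+(\mathcal N\cup(\mathcal N+\mathcal N))$. Let $\mathcal U$ be the set of hypotheses $x'$ that are beaten by a hypothesis in $x'+\mathcal N$ but are not doubly beaten. For $x'\in\mathcal U$, let $\beta(x')$ be the unique hypothesis in $x'+\mathcal N$ that beats it.

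*The pairs $\{x',\beta(x')\}$, $x'\in\mathcal U$, are disjoint.* If two members of $\mathcal U$ had the same image, the less likely one would be beaten both by that image and by the other member. If $\beta(x')$ belonged to $\mathcal U$, then both $\beta(x')$ and $\beta(\beta(x'))$ would beat $x'$. In either case, a member of $\mathcal U$ would be doubly beaten.

The two hypotheses in a pair differ at the origin, so any decision is wrong under at least one of them. Both have posterior probability at least that of $x'$. The posterior probability of error is therefore at least the posterior mass of $\mathcal U$. Taking expectations gives $P^*(\sigma)\ge P\{x\in\mathcal U\}$.

For a compatible pattern $e$, the hypothesis $x+e$ beats $x$ exactly when $\langle z,h*e\rangle>\|h*e\|^2/(2\sigma)$. Counting the $e\in\mathcal N$ for which this happens, we get
$$\sum_{e\in\mathcal N}\pi(e)\,Q\Big(\frac{\|h*e\|}{2\sigma}\Big)\le P\{x\in\mathcal U\}+|\mathcal N|\,P\{x\text{ is doubly beaten}\}. \tag{B.1}$$

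It remains to bound the last term. Fix $x$ and two distinct compatible patterns $e,e'$. Put $a=h*e$, $a'=h*e'$ and $\lambda=\|a\|^2+\|a'\|^2\ge2\Delta^2$.

The difference $e-e'=(x+e)-(x+e')$ is also a pattern. So $\|a-a'\|\ge\Delta$, and hence $\|a+a'\|^2\le2\lambda-\Delta^2$. If both $x+e$ and $x+e'$ beat $x$, then $\langle z,a+a'\rangle>\lambda/(2\sigma)$. This event has probability at most
$$\exp\Big\{-\frac{\lambda^2}{8\sigma^2(2\lambda-\Delta^2)}\Big\}\le\exp\Big\{-\frac43\cdot\frac{\Delta^2}{8\sigma^2}\Big\}.$$
There are polynomially many pairs $(e,e')$ to consider, so the last term of (B.1) is negligible. ∎

### B.2. Proof of Theorem 2.2

For finitely supported $e$, put $a_e=(h*e)1_{B(V)}$, and put $Z_e=\langle z,a_e\rangle/\|a_e\|$ when $a_e\ne0$. Let $\xi=(h*(x-x_W))1_{B(V)}$. Expanding the squares gives
$$\mathrm{RSS}(x_W+e'+e)-\mathrm{RSS}(x_W+e')=\|a_e\|^2-2\langle\sigma z+\xi-a_{e'},\,a_e\rangle. \tag{B.2}$$

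By (C1) and Hoeffding's inequality, $P\{|\xi(u)|>W^{-\gamma/2}\}\le2e^{-cW^\gamma}$. By the choice of $W$, it follows that $\|\xi\|\le\sigma^3$ except with negligible probability. We assume this bound and the conclusions of Lemma 2.4.

Suppose $\|e\|_1,\|e'\|_1\le2MR$. By (A.1), (A.2) and the choice of $D$, for small $\sigma$,
$$\|a_e\|\ge\|h*e\|-\sigma^3\quad\text{if }\operatorname{supp}e\subset B(3U), \tag{B.3}$$
$$|\langle a_e,a_{e'}\rangle|\le\sigma^3\quad\text{if the supports are more than }D\text{ apart}. \tag{B.4}$$

*Step 1: the error of the selected candidate has small energy.* Let $\tilde e=\tilde x-x_W$. Since $x_W\in\mathcal L$, we have $\mathrm{RSS}(\tilde x)\le\mathrm{RSS}(x_W)$. If $\|a_{\tilde e}\|^2>\frac32\Delta^2$, then (B.2) gives
$$Z_{\tilde e}\ge\sqrt{3/2}\,\frac{\Delta}{2\sigma}-\sigma^2 .$$
Condition on $x$ and take a union bound over $\mathcal L^*(x)$. This shows that the event has negligible probability. So we may assume
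$$\|a_{\tilde e}\|^2\le\tfrac32\Delta^2. \tag{B.5}$$

*Step 2: an error at the origin produces a local competitor.* Suppose $\hat x^{\rm isc}(0)\ne x(0)$. The supports of $\tilde e$ and $f^*$ have at most $2R$ sites in total. So one of the shells $\{jD<|u|\le(j+1)D\}$, $0\le j\le2R$, misses both. All of these shells lie in $B(U)$.

Write $\tilde e=\tilde e_0+\tilde e_1$ and $f^*=f_0+f_1$ for the parts inside and outside this shell. Since $D>2\rho$, the split creates no new defects. Hence $f_1\in\mathcal F$, and $-\tilde e_0\in\mathcal F$ by Lemma 2.4(b). Both are allowed in the minimization that defines $f^*$, because at each site they leave a symbol of $\tilde x$, of $\tilde x+f^*$ or of $x$. There are two cases.

- Suppose $\tilde e_0=0$. Compare $f^*$ with $f_1$, and put $e=f_0$ and $e'=\tilde e+f_1$.
- Suppose $\tilde e_0\ne0$. We claim that $\tilde e_1$ vanishes on $B(2U)$. If not, choose a shell of width $D$ between radii $2U$ and $3U$ that misses $\operatorname{supp}\tilde e$. The two shells split $\tilde e$ into three parts that are more than $D$ apart, and the inner two parts are patterns supported in $B(3U)$. By (B.3) and (B.4), $\|a_{\tilde e}\|^2\ge2\Delta^2-o(1)$, which contradicts (B.5). Now compare $f^*$ with $-\tilde e_0$, and put $e=\tilde e_0+f^*$ and $e'=\tilde e_1$.

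In both cases, $e$ is the restriction of the final error $\tilde e+f^*$ to a cube centered at the origin. So it is a compatible pattern with $e(0)\ne0$. It belongs to the nonrandom family $\mathcal G$ of patterns that are nonzero at the origin, are supported in $B(U)$, and have weight at most $2R$ and at most $4m$ defects.

Also in both cases, the supports of $e$ and $e'$ are more than $D$ apart, and the left side of (B.2) is at most zero. By (B.3), (B.4) and $\|h*e\|\ge\Delta$,
$$Z_e\ge\frac{\|h*e\|}{2\sigma}-C\sigma^2 .$$

*Step 3: summation.* Since $x$ and $z$ are independent, the error probability is at most
$$\sum_{e\in\mathcal G}\pi(e)\,Q\Big(\frac{\|h*e\|}{2\sigma}-C\sigma^2\Big)$$
plus a negligible quantity. By Lemma 2.2(b), $\mathcal G$ has polynomial size, so the terms with $e\notin\mathcal E$ have a negligible sum.

For $e\in\mathcal E$, the argument of $Q$ is of order $1/\sigma$. Since $-Q'(t)/Q(t)\le t+1$ for $t\ge0$, removing the shift $C\sigma^2$ changes each of these terms by a factor $1+O(\sigma)$. The theorem follows. ∎

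### B.3. Proof of Theorem 2.3

Lemma 2.2(c) gives $S(\sigma)\le CQ(\Delta/2\sigma)$. By translation, $\mathcal E$ contains patterns with $\|h*e\|$ arbitrarily close to $\Delta$. Hence $\sigma^2\log S(\sigma)\to-\Delta^2/8$.

Every negligible quantity is therefore $O(\sigma S(\sigma))$, and Theorems 2.1–2.2 give the first two statements. For the third, divide $S(\sigma)$ by $Q(\Delta/2\sigma)$ and apply dominated convergence, using $\sum_{e\in\mathcal E}\pi(e)<\infty$. ∎

## Appendix C. Proofs for the applications

### C.1. Proof of Corollary 2.1

All radii used above are now at most $(\log n)^{O(1)}$. The proof of Theorem 2.1 reveals every symbol outside $B(U_0)$. So it applies at each site farther than $U_0$ from the complement of the cube, and there are $(1-o(1))n$ such sites.

For the upper bound, the receiver draws uniform dummy symbols at the outside sites within distance $5W$ of the cube. It adds their response to the data it reads, using a fast Fourier transform, and runs ISC at every site of the cube. In the proof of Theorem 2.2, symbols outside $B(5W)$ are only required to be independent, centered and bounded by $(M-1)/2$. So the theorem applies at every site of the cube. Exact recovery for $r>1$ follows from Markov's inequality.

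Now let $r<1$. Choose $\eta>0$ with $r(1+\eta)<1-\eta$, and a pattern $e$ with $\|h*e\|^2\le(1+\eta)\Delta^2$. By (A.2), its translates along a sufficiently sparse fixed sublattice have disjoint supports, and their responses have pairwise correlations at most $\eta$. With probability tending to one, at least $cn$ of the translates inside the cube are compatible with $x$.

By Slepian's inequality, the largest standardized noise projection onto their responses is at least $(1-o_P(1))\sqrt{2(1-\eta)\log n}$. This exceeds $\|h*e\|/(2\sigma)\le\sqrt{2r(1+\eta)\log n}$. So with probability tending to one, the truth does not maximize the likelihood. The maximum likelihood rule has the largest probability of exact recovery, which completes the proof. ∎

### C.2. Proof of Theorem 2.4

Here $\Delta=\|h\|=1$. The two patterns supported on $\{0\}$ attain $\Delta$, and each has $\pi(e)=1/2$. So Theorem 2.3 gives the first claim with $K_\tau=K\ge1$.

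For a fixed pattern $e$ of weight at least two,
$$\|h*e\|^2=\sum_{u,v}e(u)e(v)\operatorname{sinc}(\tau(u-v))$$
is an entire function of $\tau$. Its value at $\tau=1$ is $\|e\|^2\ge2$, so it equals $1$ for only finitely many $\tau\in[\tau_0,1]$. There are countably many patterns. Outside a countable set of $\tau$, only the two single errors contribute to $K$, and $K_\tau=1$. ∎

### C.3. Proof of Proposition 2.1

Identify a pattern $e$ with a Laurent polynomial $E(s,t)$. Then $2h*e$ corresponds to $F=(1+s)(1+t)E$.

The Newton polygon of $F$ is the Minkowski sum of the unit square and the Newton polygon of $E$. It has edges with all four axial outer normals, and hence at least four vertices. Each vertex carries a nonzero integer coefficient, so $\|h*e\|^2\ge1$. A single error gives equality, so $\Delta=1$.

Equality forces $F$ to have exactly four terms, with coefficients $\pm1$, at the corners of an $a\times b$ rectangle. Since $F$ vanishes at $s=-1$ and at $t=-1$, up to a monomial factor
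$$F=\pm(1-(-s)^a)(1-(-t)^b).$$
Thus $e$ is an $a\times b$ checkerboard, and every such checkerboard attains equality. There are two signs and $ab$ translates covering the origin, and each has $\pi(e)=2^{-ab}$. Summing over $a,b\ge1$ and applying Theorem 2.3 gives the result. ∎
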